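\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\title[Mean-field convergence for cold self-gravitating bodies]{Uniform-in-time mean-field convergence for cold self-gravitating bodies}
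\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the gravitational pressureless Euler--Poisson system in $\R^3$ from $N$ homogeneous balls which attract each other by Newton's law and either merge or bounce on contact. For merging bodies, convergence holds as long as the limiting solution is regular. For hard spheres, it holds as long as that solution is also non-contracting. The total volume of the bodies may vanish logarithmically in $N$. For fixed volume, the error is bounded by a constant times the initial error, for every initial configuration. With a positive cosmological constant, the bounds are uniform in time in comoving variables around expanding solutions. We also show that small-scale clustering affects smooth observables only at second order. For merging bodies with independent positions, this gives Gaussian fluctuations governed by the linearized equations. The proofs rest on a transport inequality for the Newtonian field and on a functional which decreases at every merger.
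\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
We study the large $N$ behavior of the gravitational system
\begin{equation}\label{eq:ODE}
\dot x_k=v_k,\qquad \dot v_k=H^2x_k+F_k,\qquad F_k\coloneqq\sum_{l\neq k}m_l\nabla\g(x_k-x_l),\qquad \g(x)\coloneqq\frac1{4\pi|x|},
\end{equation}
in $\R^3$, starting from $N$ bodies of mass $1/N$. The parameter $H\geq0$ accounts for a cosmological constant $3H^2$, and $H=0$ is the classical $N$-body problem. The data are \emph{cold}: the positions $x_i^0$ approximate a probability density $\rho^0$, and the velocities $v_i^0$ are close to the values $u^0(x_i^0)$ of a single vector field. One then expects the mass distribution
\[
\mu_N^t\coloneqq\sum_km_k\delta_{x_k^t}
\]
to follow the pressureless Euler--Poisson system
\begin{equation}\label{eq:EP}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_tu+u\cdot\nabla u=H^2x+E,\qquad E\coloneqq\nabla\g\ast\rho,
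\end{cases}
\end{equation}
which is the dust model of Newtonian cosmology \cite{Pee80}.

Our bodies are homogeneous balls with a common internal density $M$. Body $k$ occupies
\begin{equation}\label{eq:radius}
B_k\coloneqq\ol{B(x_k,r_k)},\qquad r_k\coloneqq\Big(\frac{3m_k}{4\pi M}\Big)^{1/3},
\end{equation}
so that the total volume is $1/M$. By Newton's theorem, \eqref{eq:ODE} is the exact law of motion while the balls are disjoint. We consider the two standard rules for contacts.
\begin{itemize}
\item \emph{Accretion.} Two balls which meet are replaced by one ball with the same total mass, center of mass and momentum, and with radius given by \eqref{eq:radius}. This is repeated instantaneously, in any prescribed order, until the balls are disjoint. The rule also applies at time zero, so the initial positions are arbitrary. There are at most $N-1$ mergers, and the dynamics is global.
\item \emph{Hard spheres.} The balls cannot overlap, and they undergo frictionless collisions, either elastic or inelastic. See Definition \ref{def:HS}.
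\end{itemize}

For Lipschitz forces, mean-field limits are classical \cite{BH77,Dob79}. For \emph{repulsive} Coulomb forces and cold data, Duerinckx and Serfaty \cite[Appendix]{Ser20} derived the analogue of \eqref{eq:EP} from point charges. See also \cite{CC21} and the survey \cite{Ros26}. Their argument depends on the sign of the interaction.

The results which allow attraction mostly concern \emph{warm} data, sampled from a bounded density in phase space. Hauray and Jabin \cite{HJ15} treated weak singularities. For the inverse square force, Lazarovici \cite{Laz16}, Lazarovici and Pickl \cite{LP17}, and Feistl-Held and Pickl \cite{FHP25} obtained the Vlasov--Poisson equation with a cutoff. Very recently, Duerinckx and Jabin \cite{DJ26} covered a wide range of sub-Coulomb forces in three dimensions without cutoff, and He and Lin \cite{HL26a,HL26b} reached the inverse square force of either sign on a short time interval. For first-order dynamics with general singular kernels, we refer to Nguyen and Serfaty \cite{NS26}.

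None of these theorems applies to cold gravitating matter, whose small scales behave differently. In a warm system, neighbors pass each other quickly and are barely deflected. In a cold system, neighbors at distance $N^{-1/3}$ fall onto each other in a time of order one. They form bound groups, which release energy and in turn form larger groups. The task is to show that this hierarchical clustering stays microscopic. In one dimension, this is settled by the theory of sticky particles \cite{ERS96,BG98,BGSW13}, which uses the order of the line. In higher dimensions, sticky point dynamics is in general ill-posed \cite{BN14}. We know of no earlier derivation of \eqref{eq:EP} in three dimensions from bodies interacting by the unmodified Newtonian force.

In this paper we give such a derivation for bodies of finite size, whose radius may be smaller than the interparticle distance by a logarithmic factor. We do not solve the corresponding problem for point masses. See Remark \ref{rem:limits}.

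\subsection{The modulated energy method}\label{ssec:ME}
The method of \cite{Due16,Ser20} compares the particles with the fluid through a kinetic energy and a field energy. In our setting these are
\begin{equation}\label{eq:KF}
K\coloneqq\frac12\sum_km_k|v_k-u(x_k)|^2,\qquad \Fc\coloneqq\frac12\int_{\R^3}|\nabla h|^2,
\end{equation}
where
\begin{equation}\label{eq:h}
h\coloneqq\g\ast(\tilde\mu-\rho),\qquad\tilde\mu\coloneqq M\sum_k\mathbf 1_{B_k}.
\end{equation}
For repulsive forces, the time derivative of $K+\Fc$ is bounded by a multiple of $K+\Fc$, up to small errors. For gravity, the same computation controls $K-\Fc$, which is not coercive. It leaves open the possibility that $K$ and $\Fc$ grow together, and this is what happens in a collapse.

We therefore bound $\Fc$ by a third quantity, the quadratic Wasserstein distance $W_2(\mu_N,\rho)$. This is possible because non-overlapping bodies satisfy $\tilde\mu\le M$. We measure the error by
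\begin{equation}\label{eq:delta}
\delta_N^t\coloneqq W_2(\mu_N^t,\rho^t)+\Big(\sum_km_k|v_k^t-u^t(x_k^t)|^2\Big)^{1/2}.
\end{equation}
We write $\delta_N$ for the value of this expression on the initial data, before any merger at time zero. Since $u^t$ is Lipschitz, $\delta_N^t$ controls the phase-space Wasserstein distance between the empirical measure and $\rho^t(x)\delta_{u^t(x)}(v)$.

\subsection{Main theorems}
Throughout, the time interval is $I=[0,T]$ with $T<\infty$. When $H>0$, we also allow $I=[0,\infty)$.

\begin{mydef}\label{def:reg}
A solution $(\rho,u)$ of \eqref{eq:EP} is \emph{regular on $I$ with constant $A\geq1$} if $u\in C^1(I\times\R^3)$, if $\rho^t$ is the image of a compactly supported probability density $\rho^0$ under the flow of $u$, and if
\begin{equation}\label{eq:reg}
\forall t\in I,\qquad\|\rho^t\|_{L^\infty}\le Ae^{-3Ht},\qquad\|\nabla E^t\|_{L^\infty}+\|\nabla u^t-H\I\|_{L^\infty}\le Ae^{-2Ht}.
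\end{equation}
\end{mydef}

On a bounded interval, \eqref{eq:reg} only says that $\rho$, $\nabla E$ and $\nabla u$ are bounded. Proposition \ref{prop:global} gives an open set of data whose solutions are regular on $[0,\infty)$. In the next two theorems, $C$ depends only on $A$ and $H$ if $H>0$, and only on $A$ and $T$ if $H=0$.

\begin{thm}[Accretion]\label{thm:acc}
Let $(\rho,u)$ be regular on $I$ with constant $A$, and let $M\geq64A$. For every $N\geq1$ and all initial positions and velocities, the accretion dynamics satisfies
\begin{equation}\label{eq:mainacc}
\forall t\in I,\qquad e^{-Ht}\delta_N^t+\Big(\sum_k(m_k^t)^{5/3}\Big)^{1/2}\le e^{CM^{1/3}}\delta_N .
\end{equation}
\end{thm}

\begin{thm}[Hard spheres]\label{thm:HS}
Let $(\rho,u)$ and $M$ be as in Theorem \ref{thm:acc}. Suppose that for some $\kappa\geq0$,
\begin{equation}\label{eq:mono}
\forall t\in I,\ \forall x,y\in\R^3,\qquad(u^t(x)-u^t(y))\cdot(x-y)\geq\kappa|x-y|^2 .
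\end{equation}
Then every hard-sphere motion satisfies
\begin{equation}\label{eq:mainHS}
\forall t\in I,\qquad e^{-Ht}\delta_N^t\le e^{CM^{1/6}}\delta_N .
\end{equation}
\end{thm}

The third theorem identifies the error to leading order. We call a regular solution on $[0,T]$ \emph{smooth} if all spatial derivatives of $\rho$ and $\nabla u$ are bounded and continuous. With $D_t\coloneqq\p_t+u\cdot\nabla$, the adjoint of the linearization of \eqref{eq:EP} is
\begin{equation}\label{eq:adj}
D_t\varphi=\dv\big(\g\ast(\rho\psi)\big),\qquad D_t\psi_a-\psi\cdot\p_au+\p_a\varphi=0\quad(a=1,2,3).
\end{equation}
We solve it backward from terminal data $(\varphi^T,\psi^T)$ which are bounded with all their derivatives, and we set
\begin{equation}\label{eq:L}
\Lc_N^t\coloneqq\int\varphi^t\,d(\mu_N^t-\rho^t)+\sum_km_k\big(v_k^t-u^t(x_k^t)\big)\cdot\psi^t(x_k^t).
\end{equation}
Let $\Lc_N^{0-}$ be the value on the initial data.

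\begin{thm}[Linearization]\label{thm:lin}
Let $(\rho,u)$ be smooth on $[0,T]$, let $M\geq64A$, and suppose that $|x_i^0|+|v_i^0|\le A'$ for all $i$. Then the accretion dynamics satisfies
\begin{equation}\label{eq:mainlin}
|\Lc_N^T-\Lc_N^{0-}|\le e^{CM^{1/3}}\delta_N^2 .
\end{equation}
If \eqref{eq:mono} holds with $\kappa>0$, the same is true for hard-sphere motions, with $M^{1/6}$ in place of $M^{1/3}$. Here $C$ depends on $\rho,u,A,A',H,T,\kappa$ and the terminal data, but not on $N$ or $M$.
\end{thm}

\begin{cor}\label{cor:iid}
Let $(\rho,u)$ be regular on $I$. Let the $x_i^0$ be independent with law $\rho^0$, let $v_i^0=u^0(x_i^0)$, and let $64A\le M=M_N=o(\log^3N)$. Then the accretion dynamics satisfies
\begin{equation}\label{eq:iid}
\E\sup_{t\in I}\big(e^{-Ht}\delta_N^t\big)^2\le N^{-\frac12+o(1)}.
\end{equation}
Suppose also that the solution is smooth on $[0,T]$, and that $\rho^0$ satisfies a Poincar\'e inequality $\Var_{\rho^0}(f)\le C_P\int|\nabla f|^2d\rho^0$. Then $\sqrt N\Lc_N^T$ converges in law to a centered Gaussian with variance $\Var_{\rho^0}(\varphi^0)$.
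\end{cor}

We add some remarks on these statements.

\begin{remark}
Suppose that $\delta_N\le N^{-\gamma}$ for some $\gamma>0$. The error is then at most $N^{-\gamma+o(1)}$, provided that the initial radius satisfies $r\gg N^{-1/3}(\log N)^{-1}$ for accretion, or $r\gg N^{-1/3}(\log N)^{-2}$ for hard spheres. We assume nothing about the initial potential energy, and no separation beyond the non-overlap of hard spheres.
\end{remark}

\begin{remark}
For fixed $M$, the bounds are linear in $\delta_N$, as in Dobrushin's theorem for smooth forces. Lemma \ref{lem:bath} gives $e^{-Ht}\delta_N^t\geq cN^{-1/3}$ for every configuration. Hence, if $\delta_N=O(N^{-1/3})$, the rate is optimal at every time. In that case \eqref{eq:mainacc} also excludes runaway accretion: the bodies made of at least $n$ initial ones have total mass $O(n^{-2/3})$, uniformly in $N$ and $t\in I$.
\end{remark}

\begin{remark}
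Cosmologists apply linear perturbation theory on large scales even when small scales are strongly nonlinear. The usual justification is that local rearrangements conserve mass and momentum \cite[\S28]{Pee80}, \cite{BNSZ12}. Theorem \ref{thm:lin} makes this argument rigorous for the present models. The Poincar\'e assumption in Corollary \ref{cor:iid} holds, for instance, for every log-concave $\rho^0$.
\end{remark}

\begin{remark}\label{rem:limits}
Our estimates give nothing when $M$ is a power of $N$, and in particular nothing for point masses. A few point masses can release an unbounded amount of energy in finite time \cite{Xia92}, so that case seems to require a probabilistic argument. We do not know whether the exponents $1/3$ and $1/6$ are optimal. We expect, but do not prove, that \eqref{eq:mono} is necessary for a statement valid for all hard-sphere configurations, since a row of nearly touching spheres resists compression over a macroscopic distance.
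\end{remark}

\subsection{Comments on the proof}
The static ingredient is the inequality $\Fc\lesssim M^{1/3}\|\rho\|_{L^\infty}^{2/3}W_2^2(\mu_N,\rho)$. It is an asymmetric form of Loeper's estimate \cite{Loe06}, obtained by using McCann's density bound \cite{McC97} in Loeper's proof. See \cite{Pey18} for related comparisons. Loeper's estimate was applied to smeared charges in \cite{Laz16}, where the bound on the microscopic density has to be propagated. Here it follows from the exclusion of volume.

Mergers create a new difficulty. They move mass instantaneously, they may increase the Wasserstein distance, and one merger may trigger many others. We split the transport cost into two parts: the offset of each body from the fluid assigned to it, and the spread of that fluid. A suitable combination of these two parts and of the moments of inertia of the bodies is comparable to the full cost and \emph{decreases at every merger} (Lemma \ref{lem:merge}). This is the main new observation.

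For hard spheres we use the modulated energy $K-\Fc$ and the stress-tensor identity of \cite{Due16,Ser20}. Condition \eqref{eq:mono} gives the collision term a favorable sign.

To reach $t=\infty$, we keep track of the dependence of each inequality on the norms of the limiting solution, whose decay then makes the Gr\"onwall rate integrable. This technique was developed for diffusive Riesz flows by Rosenzweig and Serfaty \cite{RS23} and by Chodron de Courcel, Rosenzweig and Serfaty \cite{CdCRS23}. The asymmetry of the transport inequality is essential here, because $\|\rho^t\|_{L^\infty}$ decays while $M$ does not.

\subsection{Organization of paper}
Section \ref{sec:static} contains the estimates at fixed time. Section \ref{sec:global} constructs global regular solutions of \eqref{eq:EP}. Theorems \ref{thm:acc} and \ref{thm:HS} are proved in Sections \ref{sec:acc} and \ref{sec:HS}. Section \ref{sec:fluct} proves Theorem \ref{thm:lin} and Corollary \ref{cor:iid}. Appendix \ref{app} shows that hard-sphere motions exist.

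\subsection{Notation}
Time is written as a superscript and is often omitted. We write $\av{f}{k}$ for the average of $f$ over $B_k$, and
\begin{equation}\label{eq:R}
R^2\coloneqq\sum_km_kr_k^2=\Big(\frac3{4\pi M}\Big)^{2/3}\sum_km_k^{5/3},\qquad z_k\coloneqq v_k-u(x_k),\qquad b(x)\coloneqq u(x)-Hx .
\end{equation}
Matrices carry the operator norm, $C^{n,\alpha}$ denotes the inhomogeneous H\"older space on $\R^3$, and $\#$ denotes the push-forward of a measure. The constant $C$ may change from line to line, but it never depends on $N$ or $M$.

\section{Newtonian potentials and transport estimates}\label{sec:static}

\begin{lemma}\label{lem:loeper}
Let $\rho\le a$ and $\nu\le M$ be compactly supported probability densities on $\R^3$. Then
\begin{equation}
\|\nabla\g\ast(\nu-\rho)\|_{L^2}\le2a^{1/3}M^{1/6}W_2(\nu,\rho).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathsf T$ be the Brenier map from $\rho$ to $\nu$. Set $\mathsf T_s\coloneqq(1-s)\mathrm{id}+s\mathsf T$ and $\rho_s\coloneqq\mathsf T_s\#\rho$. By \cite{McC97}, $\rho_s$ is absolutely continuous and
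\[
\rho(x)=\rho_s(\mathsf T_s(x))\det\big((1-s)\I+s\nabla\mathsf T(x)\big)\qquad\text{for $\rho$-a.e. }x,
\]
where $\nabla\mathsf T$ is symmetric and nonnegative. Since $\det^{1/3}$ is concave on such matrices,
\[
\|\rho_s\|_{L^\infty}\le\big((1-s)\alpha+s\beta\big)^{-3},\qquad\alpha\coloneqq a^{-1/3},\quad\beta\coloneqq M^{-1/3}.
\]
For $f\in C_c^\infty$, the Cauchy--Schwarz inequality gives
\[
\int f\,d(\nu-\rho)=\int_0^1\!\!\int\nabla f(\mathsf T_s(x))\cdot(\mathsf T(x)-x)\,d\rho\,ds\le W_2(\nu,\rho)\|\nabla f\|_{L^2}\int_0^1\|\rho_s\|_{L^\infty}^{1/2}ds .
\]
The last integral is at most
\[
\int_0^1\big((1-s)\alpha+s\beta\big)^{-3/2}ds=\frac2{\sqrt{\alpha\beta}(\sqrt\alpha+\sqrt\beta)}\le\frac2{\alpha\sqrt\beta}=2a^{1/3}M^{1/6}.
\]
Since $\int f\,d(\nu-\rho)=\int\nabla f\cdot\nabla\g\ast(\nu-\rho)$, the lemma follows from the density of $C_c^\infty$ in $\dot H^1$.
\end{proof}

The next lemma expresses that a heavy body must draw its mass from a large region.

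\begin{lemma}\label{lem:bath}
Let $\rho=\sum_k\nu_k\le a$, where $\nu_k\geq0$ has mass $m_k$. For any points $y_k\in\R^3$,
\begin{equation}\label{eq:bath}
\sum_k\int|y-y_k|^2d\nu_k(y)\geq\frac35\Big(\frac3{4\pi a}\Big)^{2/3}\sum_km_k^{5/3}=\frac35\Big(\frac Ma\Big)^{2/3}R^2 .
\end{equation}
\end{lemma}
\begin{proof}
Among densities of mass $m_k$ bounded by $a$, the second moment about $y_k$ is minimized by $a\mathbf 1_{B(y_k,s)}$ with $\frac{4\pi}3as^3=m_k$. The minimum equals $\frac35m_ks^2$.
\end{proof}

\begin{prop}\label{prop:static}
Let $\rho\le a$ be a compactly supported probability density such that $E=\nabla\g\ast\rho$ is Lipschitz, and let $M\geq64a$. Consider bodies of total mass one with disjoint interiors, and set $W\coloneqq W_2(\sum_km_k\delta_{x_k},\rho)$. Then $R\le W$ and
\begin{gather}
F_k=\av{\nabla h}{k}+\av{E}{k},\label{eq:newton}\\
\Fc+MR^2\le10a^{2/3}M^{1/3}W^2,\label{eq:field}\\
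\Big(\sum_km_k|F_k-E(x_k)|^2\Big)^{1/2}\le\big(4a^{1/3}M^{2/3}+\|\nabla E\|_{L^\infty}\big)W.\label{eq:force}
\end{gather}
Moreover, for every Lipschitz vector field $\psi$,
\begin{equation}\label{eq:comm}
\Big|\sum_km_k\psi(x_k)\cdot\av{\nabla h}{k}-\int\psi\cdot\nabla h\,d\rho\Big|\le C\|\nabla\psi\|_{L^\infty}(\Fc+MR^2),
\end{equation}
where $C$ is an absolute constant.
\end{prop}
\begin{proof}
For $l\neq k$, the mean value property shows that the average over $B_k$ of the field of $B_l$ is $m_l\nabla\g(x_k-x_l)$. The average over $B_k$ of its own field vanishes by symmetry. Hence $F_k=\av{\nabla\g\ast\tilde\mu}{k}$, which is \eqref{eq:newton}.

Apply Lemma \ref{lem:bath} with $y_k=x_k$ and the decomposition of $\rho$ given by an optimal coupling. This yields
\[
R^2\le\tfrac53(a/M)^{2/3}W^2\le W^2,\qquad\text{and so}\qquad W_2(\tilde\mu,\rho)\le W+R\le2W.
\]
As $\tilde\mu\le M$ a.e., Lemma \ref{lem:loeper} gives $\|\nabla h\|_{L^2}\le4a^{1/3}M^{1/6}W$. These bounds imply \eqref{eq:field}. By Jensen's inequality and disjointness,
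\begin{equation}\label{eq:jensen}
\sum_km_k\av{|\nabla h|}{k}^2\le M\sum_k\int_{B_k}|\nabla h|^2\le M\|\nabla h\|_{L^2}^2 .
\end{equation}
Together with $|\av{E}{k}-E(x_k)|\le\|\nabla E\|_{L^\infty}r_k$, this proves \eqref{eq:force}.

By \eqref{eq:jensen}, replacing the sum in \eqref{eq:comm} by $\int\psi\cdot\nabla h\,d\tilde\mu$ produces an error of at most
\[
\|\nabla\psi\|_{L^\infty}\sum_km_kr_k\av{|\nabla h|}{k}\le\|\nabla\psi\|_{L^\infty}R\sqrt M\|\nabla h\|_{L^2}\le\|\nabla\psi\|_{L^\infty}(\Fc+MR^2).
\]
Finally, $-\Delta h=\tilde\mu-\rho$ is bounded and compactly supported, with integral zero. Thus $h\in H^2_{\mathrm{loc}}$ and $\nabla h=O(|x|^{-3})$ at infinity. Integration by parts gives
\[
\int\psi\cdot\nabla h\,d(\tilde\mu-\rho)=\int\nabla\psi:\Big(\nabla h\otimes\nabla h-\frac12|\nabla h|^2\I\Big),
\]
and \eqref{eq:comm} follows.
\end{proof}

\section{Global solutions and decay estimates for the mean-field equation}\label{sec:global}
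We now check that the case $I=[0,\infty)$ of our theorems is not empty. The stabilizing effect of a cosmological constant is well known \cite{BRR94}. We include a short proof in the form that we need.

\begin{prop}\label{prop:global}
For every $\alpha\in(0,1)$, there is a constant $C_1$ with the following property. Let $H>0$, let $\rho^0\in C^{0,\alpha}$ be a compactly supported probability density, and let $u^0(x)=Hx+b^0(x)$. Suppose that
\begin{equation}\label{eq:small}
\|b^0\|_{C^{1,\alpha}}+\frac{C_1}H\big(1+\|\rho^0\|_{C^{0,\alpha}}\big)\le\frac H2 .
\end{equation}
Then \eqref{eq:EP} has a solution with these data which is regular on $[0,\infty)$ and satisfies \eqref{eq:mono} with $\kappa=H/3$.
\end{prop}
\begin{proof}
We look for the flow in the form $e^{Ht}Z^t$. By the homogeneity of $\nabla\g$, the equations become
\[
\ddot Z+2H\dot Z=e^{-3Ht}\Gc[Z],\qquad\Gc[Z]\coloneqq\big(\nabla\g\ast(Z\#\rho^0)\big)\circ Z,\qquad Z^0=\mathrm{id},\quad\dot Z^0=b^0,
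\]
or equivalently
\begin{equation}\label{eq:mild}
\dot Z^t=e^{-2Ht}\Big(b^0+\int_0^te^{-Hs}\Gc[Z^s]\,ds\Big),\qquad Z^0=\mathrm{id}.
\end{equation}
Let $\mathcal X$ be the set of maps such that $Z^0=\mathrm{id}$ and $\|Z^t-Z^s\|_{C^{1,\alpha}}\le\frac14|e^{-2Ht}-e^{-2Hs}|$ for all $s,t\geq0$. This set is convex, and it is compact for locally uniform convergence.

Let $Z\in\mathcal X$. Each $Z^t$ is a diffeomorphism with $\|Z^t-\mathrm{id}\|_{C^{1,\alpha}}\le\frac14$. Hence
\[
\nu^t\coloneqq Z^t\#\rho^0=\frac{\rho^0}{\det\nabla Z^t}\circ(Z^t)^{-1}
\]
satisfies $\|\nu^t\|_{C^{0,\alpha}}\le C\|\rho^0\|_{C^{0,\alpha}}$. The Schauder estimate
\begin{equation}\label{eq:schauder}
\|\nabla\g\ast f\|_{C^{n+1,\alpha}}\le C_{n,\alpha}\big(\|f\|_{L^1}+\|f\|_{C^{n,\alpha}}\big)
\end{equation}
gives $\|\Gc[Z^t]\|_{C^{1,\alpha}}\le C_1(1+\|\rho^0\|_{C^{0,\alpha}})$, which defines $C_1$. By \eqref{eq:small}, the right-hand side of \eqref{eq:mild} has $C^{1,\alpha}$ norm at most $\frac H2e^{-2Ht}$. Integrating it in time therefore defines a map from $\mathcal X$ to itself.

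This map is continuous. Indeed, along a convergent sequence in $\mathcal X$, the densities $\nu^t$ converge weakly and are uniformly bounded, with supports in a fixed ball. Their fields thus converge locally uniformly. The Schauder--Tychonoff theorem now provides a solution of \eqref{eq:mild}. By interpolation, $t\mapsto\Gc[Z^t]$ is continuous in $C^1_{\mathrm{loc}}$, so $Z$ and $\dot Z$ are $C^1$ in space and time.

The pair
\[
\rho^t(x)\coloneqq e^{-3Ht}\nu^t(e^{-Ht}x),\qquad u^t(x)\coloneqq Hx+e^{Ht}\dot Z^t\circ(Z^t)^{-1}(e^{-Ht}x)
\]
solves \eqref{eq:EP}. By scaling, $\|\rho^t\|_{L^\infty}$ and $\|\nabla E^t\|_{L^\infty}$ are $O(e^{-3Ht})$. Moreover,
\[
\|\nabla u^t-H\I\|_{L^\infty}\le\tfrac43\|\nabla\dot Z^t\|_{L^\infty}\le\tfrac23He^{-2Ht}.
\]
This gives \eqref{eq:reg} and \eqref{eq:mono}.
\end{proof}

\section{The accretion dynamics}\label{sec:acc}
In this section we prove Theorem \ref{thm:acc}.

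\subsection{Lagrangian variables}\label{ssec:lag}
Let $(\iota,Y^0)$ be a random pair such that $\iota$ is uniform on $\{1,\dots,N\}$, $Y^0$ has law $\rho^0$, and $(x_\iota^0,Y^0)$ is an optimal coupling. Let $\|\cdot\|$ and $(\cdot,\cdot)$ denote the $L^2$ norm and scalar product on this auxiliary probability space. Define $Y^t$ by $\dot Y=U\coloneqq u(Y)$. Then $Y^t$ has law $\rho^t$, and $\dot U=H^2Y+E(Y)$.

At each stage of the dynamics, the bodies form a partition of $\{1,\dots,N\}$. Let $X$ and $V$ be the center and the velocity of the body containing $\iota$. An overline denotes conditional expectation given this body. Set
\[
\xi\coloneqq X-\ol Y,\qquad w\coloneqq V-\ol U,\qquad q\coloneqq w-H\xi,\qquad S\coloneqq\|Y-\ol Y\|,\qquad D\coloneqq\|X-Y\| .
\]
The variables $\xi,w,q$ are constant on each body. By orthogonality,
\begin{equation}\label{eq:D}
W_2^2(\mu_N,\rho)\le D^2=\|\xi\|^2+S^2 .
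\end{equation}
Since $q=V-HX-\ol{b(Y)}$, we have $V-u(X)-q=\ol{b(Y)-b(X)}$. Hence
\begin{equation}\label{eq:vel}
\big|\,\|V-u(X)\|-\|q\|\,\big|\le AD .
\end{equation}
We will also use that, for every Lipschitz map $f$,
\begin{equation}\label{eq:condvar}
\|f(Y)-\ol{f(Y)}\|\le\|f(Y)-f(\ol Y)\|\le\|\nabla f\|_{L^\infty}S .
\end{equation}

Apply Lemma \ref{lem:bath} with $a=Ae^{-3Ht}$, taking for $\nu_k$ the law of $Y$ restricted to body $k$ and for $y_k$ its barycenter. Since $\frac53\cdot64^{-2/3}<\frac18$, we obtain
\begin{equation}\label{eq:RS}
R^2\le\tfrac18e^{-2Ht}S^2,\qquad\sum_km_k^{5/3}\le CA^{2/3}e^{-2Ht}S^2 .
\end{equation}
None of \eqref{eq:D}--\eqref{eq:RS} requires the balls to be disjoint.

Our functional is
\begin{equation}\label{eq:Q}
\Qc\coloneqq\|\xi\|^2+\frac12S^2-2R^2+\frac{\|q\|^2}{\omega^2},\qquad\omega(t)\coloneqq M^{1/3}A^{1/6}e^{-Ht/2}.
\end{equation}
By \eqref{eq:D} and \eqref{eq:RS},
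\begin{equation}\label{eq:coer}
\frac14D^2+\frac{\|q\|^2}{\omega^2}\le\Qc\le D^2+\frac{\|q\|^2}{\omega^2}.
\end{equation}

\subsection{Monotonicity under mergers}
Consider a single merger, and label the two bodies $1$ and $2$. Let $m\coloneqq m_1+m_2$ and $m_{12}\coloneqq m_1m_2/m$. Square brackets denote the jump of a quantity at this merger.

\begin{lemma}\label{lem:merge}
At every merger,
\begin{equation}\label{eq:dx}
m_{12}|x_1-x_2|^2\le2[R^2]
\end{equation}
and $[\Qc]\le0$.
\end{lemma}
\begin{proof}
Let $r$ be the radius of the new body, and write $m_1=\theta m$ and $m_2=\theta'm$, so that $\theta+\theta'=1$. Since the two balls meet,
\[
m_{12}|x_1-x_2|^2\le m\theta\theta'\big(\theta^{1/3}+\theta'^{1/3}\big)^2r^2\le2^{4/3}\theta\theta'mr^2 .
\]
By concavity, $1-\theta^{2/3}\geq\frac23\theta'$ and $1-\theta'^{2/3}\geq\frac23\theta$. Therefore
\[
[R^2]=mr^2\big(\theta(1-\theta^{2/3})+\theta'(1-\theta'^{2/3})\big)\geq\tfrac43\theta\theta'mr^2 .
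\]
As $2^{4/3}<\frac83$, this proves \eqref{eq:dx}.

The merger conserves the center of mass and the momentum. Each of $X,V,\ol Y,\ol U$, and hence each of $\xi,w,q$, is therefore replaced by the mass-weighted mean of its two values. For any such variable $f$, we have $[\|f\|^2]=-m_{12}|f_1-f_2|^2$. Since $S^2=\|Y\|^2-\|\ol Y\|^2$ and $Y$ does not jump,
\[
[\|\xi\|^2]=-m_{12}|\xi_1-\xi_2|^2,\qquad[S^2]=m_{12}|\ol Y_1-\ol Y_2|^2,\qquad[\|q\|^2]\le0 .
\]
Now $\ol Y_1-\ol Y_2=(x_1-x_2)-(\xi_1-\xi_2)$, so that
\[
\tfrac12|\ol Y_1-\ol Y_2|^2\le|x_1-x_2|^2+|\xi_1-\xi_2|^2 .
\]
It follows that $[\Qc]\le m_{12}|x_1-x_2|^2-2[R^2]\le0$.
\end{proof}

\subsection{Conclusion of the Gr\"onwall argument}\label{ssec:gron}
Between mergers, the partition and $R$ are constant, and
\begin{equation}\label{eq:evol}
\dot\xi=w=H\xi+q,\qquad\dot w=H^2\xi+G,\qquad\dot q=-Hq+G .
\end{equation}
Here $G\coloneqq F-\ol{E(Y)}$, where $F$ equals $F_k$ on body $k$. Write $G=(F-E(X))+\ol{E(X)-E(Y)}$. The balls are disjoint at these times, so \eqref{eq:force} applies with $a=Ae^{-3Ht}$. Since $a^{1/3}M^{2/3}=\omega^2$ and $\|\nabla E\|_{L^\infty}\le Ae^{-2Ht}\le\omega^2$, we get
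\begin{equation}\label{eq:G}
\|G\|\le6\omega^2D .
\end{equation}

We differentiate the terms of $\Qc$ in turn. First,
\[
\frac d{dt}\|\xi\|^2\le2H\|\xi\|^2+2D\|q\| .
\]
Next, $\frac d{dt}(Y-\ol Y)=H(Y-\ol Y)+b(Y)-\ol{b(Y)}$. By \eqref{eq:condvar} and \eqref{eq:RS},
\[
\frac d{dt}\Big(\frac12S^2-2R^2\Big)\le(H+Ae^{-2Ht})S^2\le2H\Big(\frac12S^2-2R^2\Big)+\Big(\frac H2+A\Big)e^{-2Ht}S^2 .
\]
Finally, by \eqref{eq:G},
\[
\frac d{dt}\frac{\|q\|^2}{\omega^2}=-H\frac{\|q\|^2}{\omega^2}+\frac{2(q,G)}{\omega^2}\le12D\|q\| .
\]
By \eqref{eq:coer}, we have $D\|q\|\le\omega\Qc$ and $S^2\le4\Qc$. Adding the three estimates gives
\begin{equation}
\dot\Qc\le\big(2H+14\omega+(2H+4A)e^{-2Ht}\big)\Qc .
\end{equation}

The integral over $I$ of $14\omega+(2H+4A)e^{-2Ht}$ is at most $CM^{1/3}$. By Lemma \ref{lem:merge}, $\Qc$ does not increase at any of the finitely many mergers, including those at time zero. Before these, $\Qc\le C\delta_N^2$, by the optimality of the coupling, \eqref{eq:vel}, \eqref{eq:coer} and $\omega(0)\geq1$. Therefore
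\begin{equation}\label{eq:Qbound}
\forall t\in I,\qquad\Qc^t\le e^{2Ht}e^{CM^{1/3}}\delta_N^2 .
\end{equation}
By \eqref{eq:D}, \eqref{eq:vel} and \eqref{eq:coer},
\[
\delta_N^t\le(1+A)D+\|q\|\le CM^{1/3}\sqrt{\Qc^t}.
\]
By \eqref{eq:RS}, we also have $\sum_km_k^{5/3}\le Ce^{-2Ht}\Qc^t$. Absorbing the prefactors into the exponential yields \eqref{eq:mainacc}, and Theorem \ref{thm:acc} is proved.

\section{The modulated energy approach for hard spheres}\label{sec:HS}

\subsection{The modulated energy inequality}
In this section all bodies have mass $1/N$ and the same radius $r$, so that $R=r$. Attraction may cause lasting contacts, and we therefore use a weak notion of solution.

\begin{mydef}\label{def:HS}
A \emph{hard-sphere motion} on $I$ consists of locally Lipschitz paths $x_i$, whose velocities $v_i$ are right-continuous and locally of bounded variation, with the following properties.
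\begin{enumerate}
\item For all $i\neq j$ and all times, $|x_i-x_j|\geq2r$.
\item There are nonnegative Radon measures $\lambda_{ij}=\lambda_{ji}$, carried by the positive times at which $|x_i-x_j|=2r$, such that
\begin{equation}\label{eq:HSmom}
dv_i=(H^2x_i+F_i)\,dt+\sum_{j\neq i}(x_i-x_j)\,d\lambda_{ij}.
\end{equation}
\item For all $t\in I$,
\begin{equation}\label{eq:HSen}
\frac12\sum_i|v_i^t|^2\le\frac12\sum_i|v_i^0|^2+\int_0^t\sum_iv_i\cdot(H^2x_i+F_i)\,ds .
\end{equation}
\end{enumerate}
\end{mydef}

The usual trajectories with binary collisions and any restitution coefficient in $[0,1]$ satisfy this definition for as long as they are defined. We do not need uniqueness. Existence is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:exist}
If $|x_i^0-x_j^0|>2r$ for all $i\neq j$, then for any initial velocities there is a hard-sphere motion on $[0,\infty)$.
\end{lemma}

Recall $K$ and $\Fc$ from \eqref{eq:KF}, and define the accumulated collisional pressure
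\[
P^t\coloneqq\frac1{2N}\sum_{i\neq j}\int_{(0,t]}|x_i-x_j|^2d\lambda_{ij}.
\]

\begin{prop}\label{prop:MEineq}
Under the assumptions of Theorem \ref{thm:HS}, for all $t\in I$,
\begin{equation}\label{eq:MEineq}
K^t-\Fc^t+\kappa P^t\le K^0-\Fc^0+C\int_0^t(\Fc+Mr^2)\,ds+A\int_0^te^{-2Hs}(K+r^2)\,ds .
\end{equation}
\end{prop}
\begin{proof}
The function $u_i\coloneqq u^t(x_i^t)$ is locally Lipschitz in time. By \eqref{eq:EP},
\[
\dot u_i=H^2x_i+E(x_i)+(z_i\cdot\nabla)u(x_i).
\]
Expand $|z_i|^2=|v_i|^2-2v_i\cdot u_i+|u_i|^2$. We use \eqref{eq:HSen} for the first term and \eqref{eq:HSmom} for the second. After symmetrizing the collision term in $i$ and $j$, we find
\begin{multline*}
K^t\le K^0+\int_0^t\frac1N\sum_iz_i\cdot\big(F_i-E(x_i)-(z_i\cdot\nabla)u(x_i)\big)ds\\
-\frac1{2N}\sum_{i\neq j}\int_{(0,t]}(u_i-u_j)\cdot(x_i-x_j)\,d\lambda_{ij}.
\end{multline*}
By \eqref{eq:mono}, we have $z_i\cdot(z_i\cdot\nabla)u\geq0$, and the last line is at most $-\kappa P^t$. Next we insert \eqref{eq:newton} and use
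\[
\frac1N\sum_i|z_i|\,|\av{E}{i}-E(x_i)|\le Ae^{-2Ht}r\sqrt{2K}\le Ae^{-2Ht}(K+r^2).
\]
This gives
\begin{equation}\label{eq:Kpre}
K^t+\kappa P^t\le K^0+\int_0^t\frac1N\sum_iz_i\cdot\av{\nabla h}{i}\,ds+A\int_0^te^{-2Hs}(K+r^2)\,ds .
\end{equation}

We have $\p_t(\tilde\mu-\rho)=-\dv J$, where $J\coloneqq M\sum_iv_i\mathbf 1_{B_i}-\rho u$ is bounded in $L^2$, locally in time. Hence $t\mapsto\nabla h$ is locally Lipschitz with values in $L^2$, and $\dot\Fc=\int J\cdot\nabla h$ for a.e. $t$. In other words,
\[
\frac1N\sum_iz_i\cdot\av{\nabla h}{i}=\dot\Fc-\Big(\frac1N\sum_iu(x_i)\cdot\av{\nabla h}{i}-\int u\cdot\nabla h\,d\rho\Big).
\]
We bound the expression in parentheses by \eqref{eq:comm}, with $\|\nabla u\|_{L^\infty}\le H+A$, and substitute into \eqref{eq:Kpre}.
\end{proof}

\subsection{Conclusion of the Gr\"onwall argument}
We use the variables of Section \ref{ssec:lag}, now with a partition which never changes. Let
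\[
d(t)\coloneqq\sup_{s\le t}e^{-Hs}D^s .
\]
Proposition \ref{prop:static} with $a=Ae^{-3Ht}$ gives $\Fc^t+Mr^2\le CM^{1/3}d(t)^2$. Hence \eqref{eq:MEineq} implies
\[
K^t+\kappa P^t\le K^0+CM^{1/3}(1+t)d(t)^2+A\int_0^te^{-2Hs}K^s\,ds .
\]
Since $e^{-2Hs}$ is integrable on $I$, Gr\"onwall's lemma yields
\begin{equation}\label{eq:KP}
K^t+\kappa P^t\le C\big(\delta_N^2+M^{1/3}(1+t)d(t)^2\big).
\end{equation}
On the other hand,
\[
\frac d{dt}\big(e^{-Ht}(X-Y)\big)=e^{-Ht}\big(V-u(X)+b(X)-b(Y)\big).
\]
Integrating and using \eqref{eq:KP}, we obtain
\[
d(t)\le d(0)+\int_0^t\big(e^{-Hs}\sqrt{2K^s}+Ae^{-2Hs}d(s)\big)ds\le C\delta_N+CM^{1/6}\int_0^t\sqrt{1+s}\,e^{-Hs}d(s)\,ds .
\]
The weight $\sqrt{1+s}\,e^{-Hs}$ is bounded and integrable on $I$. A second application of Gr\"onwall's lemma gives $d(t)\le e^{CM^{1/6}}\delta_N$. Together with \eqref{eq:KP}, this proves Theorem \ref{thm:HS}.

\section{Application to fluctuations}\label{sec:fluct}

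\subsection{Proof of Theorem \ref{thm:lin}}
We first note that \eqref{eq:adj} is solvable. By \eqref{eq:schauder}, the map
\[
(\varphi,\psi)\mapsto\Big(\dv\big(\g\ast(\rho^t\psi)\big),\ (\psi\cdot\p_au^t-\p_a\varphi)_a\Big)
\]
is bounded on $C^{3,\alpha}\times C^{2,\alpha}$, uniformly in $t\in[0,T]$. So is composition with the flow of $u$ or its inverse. Picard iteration along characteristics gives a unique solution which is bounded in this space, and this solution is $C^1$ in space and time. We write $\zeta\coloneqq\dv(\g\ast(\rho\psi))$.

Let $\varepsilon$ denote any quantity of the form $e^{CM^{1/3}}\delta_N$ for accretion, or $e^{CM^{1/6}}\delta_N$ for hard spheres. Powers of $M$ can be absorbed into $\varepsilon$. Theorems \ref{thm:acc} and \ref{thm:HS}, together with \eqref{eq:field}, give
\begin{equation}\label{eq:apriori}
K+\Fc+MR^2\le\varepsilon^2\qquad\text{on }[0,T].
\end{equation}

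\emph{Step 1: the contribution of the smooth forces.} Away from contacts, $\dot z_k=F_k-E(x_k)-(z_k\cdot\nabla)u(x_k)$. When we differentiate \eqref{eq:L}, the terms linear in $z_k$ cancel by the second equation in \eqref{eq:adj}. What remains is
\begin{equation}\label{eq:dL}
\int\zeta\,d(\mu_N-\rho)+\sum_km_k\psi(x_k)\cdot\big(F_k-E(x_k)\big)+\sum_km_kz_k\cdot(z_k\cdot\nabla)\psi(x_k).
\end{equation}
The last sum is $O(K)$. Since $\nabla^2E$ is bounded, $\av{E}{k}-E(x_k)=O(r_k^2)$. By \eqref{eq:newton} and \eqref{eq:comm}, the middle sum therefore equals
\[
\int\psi\cdot\nabla h\,d\rho+O(\Fc+MR^2)=-\int\zeta\,d(\tilde\mu-\rho)+O(\Fc+MR^2),
\]
where we used that $\nabla\g$ is odd. Since $\nabla^2\zeta$ is bounded, $\int\zeta\,d(\mu_N-\tilde\mu)=O(R^2)$. By \eqref{eq:apriori}, the time integral of \eqref{eq:dL} is $O(\varepsilon^2)$.

\emph{Step 2: collisions.} For hard spheres, \eqref{eq:HSmom} shows that $\Lc_N^T-\Lc_N^{0-}$ equals the time integral of \eqref{eq:dL} plus
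\[
\frac1{2N}\sum_{i\neq j}\int_{(0,T]}\big(\psi(x_i)-\psi(x_j)\big)\cdot(x_i-x_j)\,d\lambda_{ij}=O(P^T).
\]
If $\kappa>0$, this is $O(\varepsilon^2)$ by \eqref{eq:KP}. The hard-sphere case is proved.

\emph{Step 3: mergers.} For accretion, it remains to add up the jumps of $\sum_km_k\Theta(x_k,v_k)$, where
\[
\Theta(x,v)\coloneqq\varphi(x)+(v-u(x))\cdot\psi(x).
\]
Between mergers, $\tilde\mu\le M$ has mass one, so $|F_k|\le\|\nabla\g\ast\tilde\mu\|_{L^\infty}\le CM^{2/3}$. Mergers do not increase $\max_k(|x_k|+|v_k|)$. All bodies thus stay in the convex set $\{|x|+|v|\le CM^{2/3}\}$, on which the Hessian of $\Theta$ is $O(M^{2/3})$. Expand $\Theta$ around the position and velocity of the new body. The first-order terms cancel, and we get
\begin{equation}\label{eq:jumpL}
|[\Lc_N]|\le CM^{2/3}m_{12}\big(|x_1-x_2|^2+|v_1-v_2|^2\big).
\end{equation}

By \eqref{eq:dx}, the sum of $m_{12}|x_1-x_2|^2$ over all mergers is at most $2(R^T)^2=O(\varepsilon^2)$. For the velocities, set
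\[
\Sigma\coloneqq\|U-\ol U\|^2-\|w\|^2 .
\]
As in the proof of Lemma \ref{lem:merge}, and since $V=w+\ol U$,
\[
[\Sigma]=m_{12}\big(|\ol U_1-\ol U_2|^2+|w_1-w_2|^2\big)\geq\tfrac12m_{12}|v_1-v_2|^2 .
\]
Both $U$ and $\dot U$ are Lipschitz functions of $Y$. By \eqref{eq:condvar}, \eqref{eq:evol}, \eqref{eq:G} and \eqref{eq:Qbound}, we have $\Sigma=O(\varepsilon^2)$ at every stage, including on the initial data, and $\dot\Sigma=O(\varepsilon^2)$ between mergers. The sum of the jumps of $\Sigma$ equals $\Sigma^T-\Sigma^{0-}-\int_0^T\dot\Sigma\,dt$, and so it is $O(\varepsilon^2)$. Summing \eqref{eq:jumpL} over all mergers completes the proof of Theorem \ref{thm:lin}.

\subsection{Proof of Corollary \ref{cor:iid}}
We use two known estimates. First, by \cite[Theorem 1]{FG15}, if $\nu$ is a probability measure on a cube of side $\ell$ in $\R^3$ and $\nu_n$ is the empirical measure of $n$ independent samples, then
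\begin{equation}\label{eq:FG}
\E W_2^2(\nu_n,\nu)\le C\ell^2n^{-1/2}.
\end{equation}
Second, by \cite{Pey18}, any two probability measures $\rho$ and $\nu$ satisfy
\begin{equation}\label{eq:peyre}
W_2(\rho,\nu)\le2\sup\Big\{\int f\,d(\nu-\rho):\int|\nabla f|^2d\rho\le1\Big\}.
\end{equation}

The assumption on $M_N$ means that $e^{CM_N^{1/3}}=N^{o(1)}$. Thus \eqref{eq:iid} follows from Theorem \ref{thm:acc} and \eqref{eq:FG}.

Under the Poincar\'e inequality, the sampling rate can be improved. Let $\ell\le1$, and partition $\R^3$ into cubes of side $\ell$. The number $n_\ell$ of cubes $Q$ with $p_Q\coloneqq\rho^0(Q)>0$ is $O(\ell^{-3})$. Let $N_Q$ be the number of initial points in $Q$, and set
\[
\nu\coloneqq\sum_Q\frac{N_Q}{Np_Q}\,\rho^0\mathbf 1_Q .
\]
By \eqref{eq:peyre}, the Cauchy--Schwarz inequality and the Poincar\'e inequality,
\[
\E W_2^2(\rho^0,\nu)\le4C_P\sum_Q\frac{\E(N_Q/N-p_Q)^2}{p_Q}\le\frac{4C_Pn_\ell}N .
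\]
Given the numbers $N_Q$, the points in $Q$ are independent with law $\rho^0\mathbf 1_Q/p_Q$. Transporting within each cube and using \eqref{eq:FG}, we find
\[
\E W_2^2\Big(\frac1N\sum_i\delta_{x_i^0},\nu\Big)\le\frac{C\ell^2}N\,\E\sum_Q\sqrt{N_Q}\le C\ell^2\sqrt{\frac{n_\ell}N}.
\]
The choice $\ell=N^{-1/7}$ gives $\E\delta_N^2\le CN^{-4/7}$. By Theorem \ref{thm:lin},
\[
\sqrt N\,\E|\Lc_N^T-\Lc_N^{0-}|\le N^{-\frac1{14}+o(1)}.
\]
Finally, $\Lc_N^{0-}=\frac1N\sum_i\varphi^0(x_i^0)-\int\varphi^0d\rho^0$, and the classical central limit theorem concludes the proof.

\appendix
\section{Proof of Lemma \ref{lem:exist}}\label{app}
Fix $N$. Replace $\g$ by a smooth radial function which agrees with it on $\{|x|\geq r\}$. For $n\geq1$, solve the ordinary differential equation \eqref{eq:HSmom} with $d\lambda_{ij}$ replaced by $\lambda_{ij}^n\,dt$, where
\[
\lambda_{ij}^n\coloneqq n\big(4r^2-|x_i-x_j|^2\big)_+ .
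\]
The added force derives from the pair potential $\frac n4(4r^2-|x|^2)_+^2$, which is nonnegative and vanishes initially. Hence \eqref{eq:HSen} holds for the approximate system.

On each bounded time interval, conservation of energy and Gr\"onwall's lemma bound the positions, the velocities and the added potential energy, uniformly in $n$. In particular, $|x_i-x_j|^2\geq4r^2-O(n^{-1/2})$, so the modification of $\g$ plays no role for large $n$. The identity
\[
\frac d{dt}\sum_ix_i\cdot v_i=\sum_i\big(|v_i|^2+H^2|x_i|^2+x_i\cdot F_i\big)+\frac12\sum_{i\neq j}\lambda_{ij}^n|x_i-x_j|^2
\]
then bounds $\lambda_{ij}^n$ in $L^1_{\mathrm{loc}}$, and therefore the velocities in $BV_{\mathrm{loc}}$.

Along a subsequence, the positions converge locally uniformly, the velocities converge pointwise by Helly's theorem, and the measures $\lambda_{ij}^n\,dt$ converge weakly. The limit satisfies (1) and (2) of Definition \ref{def:HS}, because $\lambda_{ij}^n$ vanishes near $t=0$ and away from contact. Inequality \eqref{eq:HSen} passes to the limit, and it remains valid for the right-continuous version of the velocities.

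\end{document}
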